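\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gcb}[1]{\mathrm{GCB}(#1)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Gaussian concentration without finitary coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marton and Shields proved in 1994 that finitary factors of i.i.d.\ processes have the blowing-up property. We show that the converse is false in every dimension, even if blowing-up is strengthened to the Gaussian concentration bound. A first family of counterexamples consists of stationary determinantal processes. Next we construct a counterexample which is a Gibbs measure, in the sense that its conditional probabilities are continuous and strictly positive. It is a factor of an i.i.d.\ field, and it is the only translation-invariant measure with these conditional probabilities. Finally, given a finite-range spin-flip dynamics and a bounded time interval, this measure can be chosen so that its evolution admits no finitary coding during that interval.
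\end{abstract}

\tableofcontents

\section{Introduction}

There are two common ways to say that a lattice spin system behaves like a family of independent spins. One is to ask that all observables obey the sub-Gaussian fluctuation estimates known for product measures. This is the Gaussian concentration bound, which holds for instance in the Dobrushin regime \cite{Ku}. Its qualitative version is the blowing-up property: a set of configurations whose probability is not exponentially small has a thin Hamming neighborhood of almost full measure. The other way is to ask for a finitary coding, that is, a translation-equivariant rule which computes each spin exactly after reading a finite, random number of i.i.d.\ variables.

The two notions are closely related. Marton and Shields \cite{MS} proved that a finitary coding implies the blowing-up property, and that a process with this property is a factor, not necessarily finitary, of an i.i.d.\ process; see also \cite{Sh}. Van den Berg and Steif \cite{BS} ruled out finitary codings in the presence of a phase transition by showing that they would force too much concentration. For attractive regular chains, Gallo and Takahashi \cite{GT} proved that exponential concentration and finitary coding are equivalent. Recently, Chazottes, Gallo and Takahashi \cite{CGT} derived the Gaussian concentration bound from any finitary coding whose coding volume has a finite second moment. They deduced that for the Ising, Potts and random-cluster models this bound characterizes the full uniqueness regime.

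We address the converse direction, through the following questions.
\begin{enumerate}
\item Does the blowing-up property, or at least the Gaussian concentration bound, imply the existence of a finitary coding?
\item Does it do so for Gibbs measures?
\item If not, is the coding restored by running a noisy local dynamics for a fixed time?
\end{enumerate}
To our knowledge the first question has been undecided since \cite{MS}. A positive answer would have characterized finitary factors intrinsically, as Ornstein theory does for arbitrary factors. The second question is motivated by the fact that Gaussian concentration excludes coexistence of translation-invariant phases \cite{CMRU}, and so removes the obstruction of \cite{BS}. The third asks whether a counterexample must be fragile.

We answer all three questions negatively. The method comes from the work of Chazottes, Collet and Redig \cite{CCR} on concentration under spin-flip dynamics, where codings are not considered. They propagate the Gaussian bound through a Markov kernel by treating separately the noise of the kernel and its action on Lipschitz constants. They also obtain a no-go theorem from a pair of measures whose relative entropy is too small: the dynamics cannot increase that entropy, and by analyticity it cannot merge the two measures. We use the first argument at infinitely many scales to prove concentration. We use the second, with entropy counted per point of a very sparse set instead of per unit volume, to exclude finitary codings.

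The gap between the two notions is the following. In a finitary factor, biasing many distant spins costs at least as much entropy as it would if they were independent. Gaussian concentration only guarantees a fixed fraction of that cost. To exploit this within the Gibbs class, a bias of order one must reach a spin from arbitrarily far away, although the direct influence of distant spins tends to zero. We pass the bias down a hierarchy of scales, as in the example of Bramson and Kalikow \cite{BK}. In place of their majorities we use many weak parity checks, which Lipschitz observables hardly detect.

Throughout, ``Gibbs'' means quasilocal and non-null, as in \cite{EFS}. We do not claim that our example has a potential which is both translation invariant and absolutely summable. For that smaller class, and in particular for Markov random fields, the second question is not settled here.

Section 2 collects definitions and elementary tools. Section 3 gives the obstruction to finitary coding and the determinantal counterexamples (Theorem \ref{det}). Section 4 shows that weak parity checks conserve Gaussian concentration. Section 5 contains the main result, Theorem \ref{main}.

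\section{Setting: concentration, Gibbs measures, codings, dynamics}

Let $\Omega=\{-1,1\}^{\Z^d}$. We write $\si^x$ for $\si$ flipped at $x$, and $\si_A=\prod_{x\in A}\si_x$ for finite $A$. Shifts act by $(\tau_x\si)_y=\si_{x+y}$ and $\tau_xf=f\circ\tau_x$. A function is local if it depends on finitely many spins. A set is $k$-separated if its distinct points are at sup-distance at least $k$. Put
\[
\delta_xf=\sup_\si|f(\si^x)-f(\si)|,\qquad \Psi_\mu(f)=\log\E_\mu\,\e^{f-\E_\mu f}.
\]

\subsection{Gaussian concentration}

\begin{definition}
A probability measure $\mu$ satisfies the Gaussian concentration bound $\gcb C$ if $\Psi_\mu(f)\le C\|\delta f\|_2^2$ for every continuous $f$.
\end{definition}

It suffices to consider local $f$, since freezing the spins outside a large box changes $f$ uniformly little and does not increase $\delta f$. Hence $\gcb C$ passes to weak limits. Applied to spatial averages, it shows that a translation-invariant $\mu$ is ergodic. Applied to positive and negative multiples of the Hamming distance to a set, it gives the \emph{blowing-up property}: for each $\varepsilon>0$ there is $\eta>0$ such that, in all large cubes $\La$, the $\varepsilon|\La|$-neighborhood of any set of probability at least $\e^{-\eta|\La|}$ has probability at least $1-\varepsilon$.

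Our first tool is the argument of \cite[Theorem 3.1]{CCR}.

\begin{lemma}\label{comp}
For a Markov kernel $P$ between two spaces and bounded $f$,
\[
\Psi_{\mu P}(f)\le\sup_\xi\Psi_{P(\xi,\cdot)}(f)+\Psi_\mu(Pf).
\]
\end{lemma}
\begin{proof}
Write $f-\E_{\mu P}f=(f-Pf(\xi))+(Pf(\xi)-\E_\mu Pf)$ and integrate the exponential, first with $\xi$ fixed.
\end{proof}

In particular, a product of measures satisfying $\gcb C$ satisfies $\gcb C$.

\begin{lemma}\label{trunc}
If $\Psi_\mu(f)\le C\|\delta f\|_2^2$ for all local $f$ with $\|\delta f\|_\infty\le c$, then $\mu$ satisfies $\gcb{C+2/c}$.
\end{lemma}
\begin{proof}
Freeze the spins with $\delta_xf>c$. This changes $f$ by at most $\|\delta f\|_2^2/c$ in the supremum norm, and $\Psi_\mu(f)$ by at most twice as much.
\end{proof}

We also need a standard martingale bound of Bennett type.

\begin{lemma}\label{rare}
Let $G$ be a function of independent finite-valued variables $\zeta_1,\dots,\zeta_n$. Suppose that $\zeta_i$ differs from a fixed default value with probability at most $p_i$, and that resetting it to this value changes $\E[G\,|\,\zeta_1,\dots,\zeta_i]$ by at most $u_i$. Then
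\[
\log\E\,\e^{G-\E G}\le\sum_ip_iu_i^2\e^{u_i}.
\]
\end{lemma}
\begin{proof}
Given $\zeta_1,\dots,\zeta_{i-1}$, the $i$-th martingale increment is $Y-\E Y$, where $|Y|\le u_i$ and $Y\ne0$ with probability at most $p_i$. Moreover, $\log\E\e^Y-\E Y\le\E(\e^Y-1-Y)\le p_iu_i^2\e^{u_i}$.
\end{proof}

\subsection{Gibbs measures and relative entropy}

\begin{definition}
A translation-invariant probability measure $\mu$ is a Gibbs measure if there is a continuous $h:\Omega\to\mathbb R$ such that, for all local $f$,
\begin{equation}\label{gibbs}
\int f(\si^0)\dd\mu(\si)=\int f\,\e^h\dd\mu .
\end{equation}
\end{definition}

Equivalently, the conditional probability of $\si_0$ given all other spins is $1/(1+\e^{h(\si)})$. Successive flips then determine continuous, strictly positive conditional probabilities $\gamma_\La(\cdot\,|\,\eta)$ in each finite volume, called the specification of $\mu$. By Kozlov's theorem \cite{Ko} they derive from a potential which is absolutely summable at each site. Such a potential cannot always be chosen translation invariant \cite{BG}.

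The relative entropy, not normalized by any volume, is
\begin{equation}\label{ent}
H(\nu|\mu)=\sup_{f\text{ local}}\big(\E_\nu f-\log\E_\mu\e^f\big).
\end{equation}
It vanishes only if $\nu=\mu$, and it does not increase when the same Markov kernel is applied to both measures.

\subsection{Finitary codings}

\begin{definition}
A measure $\mu$ on $\Omega$ is a factor of i.i.d.\ if it is the law of $\si=\Phi(U)$, where $(U_x)_{x\in\Z^d}$ is i.i.d.\ and $\Phi$ is measurable and commutes with shifts. It is a finitary factor if $U$ and $\Phi$ can be chosen with the following property. For every $\varepsilon>0$ there is a function of finitely many $U_x$, with values in $\{-1,1,*\}$, which equals $*$ with probability at most $\varepsilon$ and otherwise equals $\si_0$ almost surely.
\end{definition}

This is the usual requirement that the coding radius be almost surely finite. We impose no condition on its tail or on the state space of the $U_x$.

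\subsection{Spin-flip dynamics}

By a dynamics we mean the Feller semigroup $S(t)$ with generator
\[
\mathcal Lf(\si)=\sum_xc(\tau_x\si)\big(f(\si^x)-f(\si)\big),
\]
where $c$ is a strictly positive local function. It commutes with shifts. The following non-degeneracy property is proved by analytic continuation in time in \cite[Section 4.1]{CCR}.

\begin{theorem}[\cite{CCR}]\label{nondeg}
If $\mu\ne\nu$ are probability measures on $\Omega$, not necessarily translation invariant, then $\mu S(t)\ne\nu S(t)$ for all $t\ge0$.
\end{theorem}

\section{No-go for finitary coding}

\subsection{A general result}

We begin with a sharp form, for sparse sets, of the block approximation used in \cite{MS,BS}.

\begin{lemma}\label{sparse}
Let $\mu$ be a finitary factor, let $\varphi\ge0$ be local, and let $0<\varepsilon<\E_\mu\varphi$. There is $k$ such that every finite $k$-separated set $F$ satisfies
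\begin{equation}\label{dec}
(\E_\mu\varphi-\varepsilon)^{|F|}\le\E_\mu\prod_{y\in F}\tau_y\varphi\le(\E_\mu\varphi+\varepsilon)^{|F|}.
\end{equation}
\end{lemma}
\begin{proof}
For large $r$, the variables $U_x$, $|x|\le r$, determine $\varphi(\si)$ outside an event which depends only on them and has probability at most $\varepsilon/\|\varphi\|_\infty$. On that event replace $\varphi(\si)$ by $0$, respectively by $\|\varphi\|_\infty$. This gives functions $\varphi^-\le\varphi(\si)\le\varphi^+$ of these variables, with means within $\varepsilon$ of $\E_\mu\varphi$. Their translates along a $(2r+1)$-separated set are independent.
\end{proof}

\begin{theorem}\label{nogo}
Let $\mu$ be translation invariant. Let $F_j$ be finite, non-empty, $k_j$-separated sets with $k_j\to\infty$. Suppose that probability measures $\nu_j,\nu$ satisfy
\[
H(\nu_j|\mu)\le\vartheta|F_j|,\qquad \frac1{|F_j|}\sum_{y\in F_j}\E_{\nu_j}\tau_yf\to\E_\nu f
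\]
for all continuous $f$. If $t\ge0$ and $H(\nu S(t)|\mu S(t))>\vartheta$, then $\mu S(t)$ is not a finitary factor.
\end{theorem}
\begin{proof}
Suppose that it is, and let $f$ be local. We have $H(\nu_jS(t)|\mu S(t))\le\vartheta|F_j|$. Insert $\sum_{y\in F_j}\tau_yf$ in \eqref{ent} and use the upper bound in \eqref{dec} with $\varphi=\e^f$. For small $\varepsilon$ and large $j$ this gives
\[
\frac1{|F_j|}\sum_{y\in F_j}\E_{\nu_j}\tau_yS(t)f\le\vartheta+\log\big(\E_{\mu S(t)}\e^f+\varepsilon\big).
\]
Let $j\to\infty$ and $\varepsilon\to0$, and take the supremum over $f$. We obtain $H(\nu S(t)|\mu S(t))\le\vartheta$, a contradiction.
\end{proof}

\subsection{Determinantal processes}

The lower bound in \eqref{dec} already answers the first question. For measurable $A\subset\T^d=(\mathbb R/\Z)^d$, define $\mu_A$ by
\[
\mu_A(\si_x=1\text{ for all }x\in F)=\det\big(K(x,y)\big)_{x,y\in F},\quad K(x,y)=\int_A\e^{2\pi i(x-y)\cdot\xi}\dd\xi .
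\]
Lyons and Steif \cite{LS} proved that these measures are isomorphic to i.i.d.\ fields. We use two facts about determinantal measures on a finite set with Hermitian kernel $0\le K\le I$; see \cite{Ly,BBL}.
\begin{itemize}
\item If $K\le\tilde K$, the corresponding measures admit a monotone coupling.
\item Suppose $p=K(x,x)\in(0,1)$. Let $K'$ and $v$ be the restrictions of $K$ and $K(\cdot,x)$ to the other sites. Given $\si_x=1$, respectively $\si_x=-1$, the other spins are determinantal with kernel $K'-vv^*/p$, respectively $K'+vv^*/(1-p)$. Both kernels lie between $0$ and $I$.
\end{itemize}

\begin{theorem}\label{det}
Let $A$ be compact, nowhere dense and of positive Lebesgue measure. Then $\mu_A$ satisfies $\gcb{1/2}$ and is not a finitary factor.
\end{theorem}
\begin{proof}
The concentration bound follows the martingale argument of \cite{PP}; see \cite{AP} for unequal Lipschitz constants. Since $K^2\le K$, we have $|v|^2\le p(1-p)$. So the two conditional kernels differ by a positive matrix of trace at most $1$, and a monotone coupling has at most one discrepancy on average. Reveal the spins on which a local $f$ depends in order of decreasing $\delta_xf$. The two possible values of the martingale increment at $x$ then differ by at most $2\delta_xf$, and Hoeffding's lemma gives $\gcb{1/2}$.

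Now fix $k$ and take $F=k\{1,\dots,n\}^d$. The restriction of $K$ to $F$ is a Toeplitz matrix. Its symbol is the density of the image of $\mathbf 1_A\dd\xi$ under $\xi\mapsto k\xi$. This symbol takes values in $[0,1]$ and vanishes outside $kA$. The set $kA$ is compact and nowhere dense, so its complement has measure $\alpha>0$. By Szeg\H{o}'s theorem, the empirical distribution of the eigenvalues converges to the distribution of the symbol. Hence, for every $\varepsilon\in(0,1)$,
\[
\limsup_{n\to\infty}n^{-d}\log\mu_A(\si_x=1\text{ for all }x\in F)\le\alpha\log\varepsilon .
\]
The limit is thus $-\infty$ for every $k$. This contradicts \eqref{dec} for $\varphi=\mathbf 1\{\si_0=1\}$.
\end{proof}

\begin{remark}
The bad behavior of such symbols along arithmetic progressions is known from the paving problem for Laurent operators \cite{HKW}. The measures above are not Gibbs, since some cylinders have superexponentially small probability.
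\end{remark}

\section{Conservation of concentration under weak parity checks}\label{checks}

From now until Section \ref{last} we work in one dimension. We use integers $1=N_0<N_1<\cdots$ and put
\[
a_j=2^{-j-1},\qquad m_j=N_j^2,\qquad R_j=2^{j+8}m_j^2 .
\]
Note that $\sum_{j\ge0}a_j=1$. For $j\ge1$ we require that $N_j\ge3R_{j-1}$, and that $m_j$ be large enough for the next lemma.

\begin{lemma}\label{code}
For large $m$ there is $C\subset[0,m^2)\cap\Z$ such that each of the $m$ sets $A=C\cap[rm,(r+1)m)$, $0\le r<m$, satisfies $|A\setminus(C+s)|\ge m/8$ for all $s\ne0$.
\end{lemma}
\begin{proof}
Choose $C$ uniformly at random. For fixed $r$ and $s\ne0$, the cardinality in question has mean at least $m/4$. It depends on at most $2m$ independent bits, each of which changes it by at most $2$. By McDiarmid's inequality it is below $m/8$ with probability at most $\e^{-m/256}$. Only $|s|\le m^2$ needs checking, so a union bound concludes.
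\end{proof}

Let $\mathcal A_j$ be the resulting family of $m_j$ disjoint sets, and let $\mathcal A_0=\{\{0\}\}$. The sets $x+A$, $A\in\mathcal A_j$, are the \emph{checks of type $j$ anchored at $x$}.

Fix $n$, and let the spins live on the cycle $\Z_L$ with $L=100R_n$. Call an array $b(j,x)\in[0,2a_j]$, $0\le j\le n$, $x\in\Z_L$, \emph{admissible} if for each $j$ the set $\{x:b(j,x)>0\}$ is a union of two $R_j$-separated sets. A check is present if its entry of $b$ is positive. Define
\[
\pi_b(\si)=2^{-L}\prod_{j,x}\ \prod_{A\in\mathcal A_j}\big(1+b(j,x)\,\si_{x+A}\big).
\]
To control Lipschitz constants, introduce the convolution operators
\[
M_ju(y)=\frac1{m_j}\sum_{|z-y|<m_j}u(z),\qquad \Gamma=\prod_{j=0}^n(I+64a_jM_j).
\]
On both $\ell^2$ and $\ell^\infty$ we have $\|M_j\|\le2$, hence $\|\Gamma\|\le\e^{128}$.

\begin{proposition}\label{parity}
Let $b,b'$ be admissible. Then $\pi_b$ is a probability measure. Given $f$, put $g=\Gamma\delta f$ and $v_j(x)=32\big(\sum_{z\in[x,x+m_j^2)}g(z)^2\big)^{1/2}$.
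\begin{enumerate}
\item If $\|g\|_\infty\le1$, then $\Psi_{\pi_b}(f)\le7\|g\|_2^2$.
\item $|\E_{\pi_b}f-\E_{\pi_{b'}}f|\le\sum a_jv_j(x)$, where the sum is over the pairs $(j,x)$ with $b(j,x)\ne b'(j,x)$.
\item If $|\La|<m_1/16$, the marginal of $\pi_b$ on $\La$ is $\prod_{x\in\La}\frac12(1+b(0,x)\si_x)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a site of a present check of type $j$ \emph{free} for that check if it lies in no other present check of type at most $j$. We claim that there are at least $m_j/16$ free sites. This is clear for $j=0$. For $j\ge1$, at most one other anchor of type $j$ is within distance $m_j^2$ of the given one. By Lemma \ref{code}, at least $m_j/8$ sites therefore avoid the other checks of type $j$. For $i<j$, an interval of length $m_j$ meets the type $i$ checks of at most $6m_j/R_i$ anchors. So the lower types cover at most $\sum_i6m_jm_i^2/R_i<m_j/16$ of its sites, which proves the claim.

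Define a Markov kernel $P_j$ as follows. Independently for each present check $x+A$ of type $j$ with $\si_{x+A}=-1$, flip a uniformly chosen free site with probability $b(j,x)$. Such a flip alters no other check of type at most $j$, so the checks may be treated one after the other. If a density is invariant under flipping the free sites of $x+A$, treating this check multiplies it by $1+b(j,x)\si_{x+A}$. Starting from the uniform measure $\lambda$, we obtain
\[
\pi_b=\lambda P_0P_1\cdots P_n .
\]

A site $y$ lies in at most two present checks of type $j$. Running $P_j$ from $\si$ and from $\si^y$ with the same random choices gives, for any $f$,
\[
\delta_y(P_jf)\le\delta_yf+2\cdot2a_j\cdot\frac{16}{m_j}\sum_{|z-y|<m_j}\delta_zf=\big((I+64a_jM_j)\delta f\big)(y).
\]
Hence the functions $f_j=P_j\cdots P_nf$ and $f_{n+1}=f$ satisfy $\delta f_j\le g$.

For item 1, apply Lemma \ref{rare} to $f_{j+1}$ under $P_j(\si,\cdot)$. There is one variable per check, with default value ``no flip'' and $p\le2a_j$. We may take for $u$ the maximum of $g$ on the free sites of the check. Distinct checks of type $j$ have disjoint sets of free sites, so
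\[
\Psi_{P_j(\si,\cdot)}(f_{j+1})\le2\e\,a_j\|g\|_2^2 .
\]
Likewise $\Psi_\lambda(f_0)\le(\e/2)\|g\|_2^2$. Iterating Lemma \ref{comp} gives item 1, since $5\e/2<7$.

For item 2, lower a single entry $b(j,x)$, keeping the same sets of free sites. Only $P_j$ changes, and $P_jf_{j+1}$ changes by at most
\[
2a_j\,\frac{16}{m_j}\sum_{z\in[x,x+m_j^2)}g(z)\le a_jv_j(x),
\]
by the Cauchy--Schwarz inequality. Now pass from $b$ and from $b'$ to $\min(b,b')$, one entry at a time.

For item 3, each check of type $j\ge1$ has a free site outside $\La$. Summing over these spins, in order of decreasing type, removes the corresponding factors from $\pi_b$.
\end{proof}

\section{A Gibbs measure with Gaussian concentration and no finitary coding}

\begin{theorem}\label{main}
For every $d\ge1$ there is a translation-invariant Gibbs measure $\mu$ on $\{-1,1\}^{\Z^d}$ which satisfies $\gcb C$ for some $C<\infty$ and is not a finitary factor. Moreover, given a dynamics $S(t)$ and $T<\infty$, one can choose $\mu$ so that $\mu S(t)$ is not a finitary factor for any $t\in[0,T]$.
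\end{theorem}

The measure is built from two kinds of rare hidden objects. A \emph{link} of level $j$ carries checks of types $j$ and $j-1$. Two links of consecutive levels at the same site carry a common family of checks, and this makes them attract strongly. A link therefore tends to generate a tower of links below it, ending with a bias on one spin. A \emph{comb} of level $j$ starts $N_j$ such towers at distant sites, at a small cost per tower.

\subsection{Construction}

Fix $\theta>0$. For $j\ge1$ put
\begin{gather*}
z_j=\e^{-\theta N_j},\qquad F_j=\{3R_{j-1}r:0\le r<N_j\}\subset[0,m_j),\\
\kappa_j=(1+a_j^2)^{m_j},\qquad q_j=z_j(1-2z_j)^{2R_j},\qquad Z_j=1+(\kappa_j-1)q_j,
\end{gather*}
and $Z_0=1$. Choose the $N_j$ successively so large that, besides the requirements of Section \ref{checks},
\begin{equation}\label{par}
10^9R_j^2\sqrt{z_j}\le2^{-j},\qquad 1/Z_j\le z_j .
\end{equation}
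This is possible, with $N_1$ as large as we wish, because $R_j$ is polynomial in $N_j$ and $\kappa_j$ is exponential in $N_j^2$. Set
\[
p_j(\si)=\prod_{A\in\mathcal A_j}(1+a_j\si_A),\qquad j\ge0 .
\]

For $1\le j\le n$, let $B^j$ be an i.i.d.\ field on $\Z_L$ in which each site holds a link with probability $z_j$, a comb with probability $z_j$, and is otherwise empty. Let $\mathbb P$ be the law under which these fields are independent. An occupied site is \emph{isolated} if no other site within distance $R_j$ is occupied in $B^j$. Define
\[
w_{j,x}(B^j,\si)=
\begin{cases}
\tau_x(p_jp_{j-1})(\si)/Z_{j-1}&\text{if $x$ is an isolated link},\\
\prod_{y\in F_j}\big(\tau_{x+y}p_{j-1}(\si)/Z_{j-1}\big)&\text{if $x$ is an isolated comb},\\
1&\text{otherwise},
\end{cases}
\]
and
\begin{equation}\label{def}
W_j(\si)=\E_{\mathbb P}\prod_{x\in\Z_L}w_{j,x}(B^j,\si),\qquad \mu_n(\si)=2^{-L}\prod_{j=1}^nW_j(\si).
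\end{equation}

Formula \eqref{def} will give the Gibbs property. For concentration we need a second description. Call the isolated links of $B^j$ the \emph{$j$-sockets}. Call \emph{$(j-1)$-plugs} these same sites, together with the points of $x+F_j$ for every isolated comb $x$ of $B^j$. There are no $0$-sockets and no $n$-plugs. The $j$-sockets are $R_j$-separated and the $j$-plugs are $3R_j$-separated. For $B=(B^1,\dots,B^n)$ we thus obtain an admissible array by setting
\[
b_B(j,x)=0,\qquad a_j,\qquad\text{or}\qquad\frac{2a_j}{1+a_j^2},
\]
according to whether $x$ is neither, exactly one, or both of a $j$-socket and a $j$-plug.

Define another law $\mathbb Q$ for $B$ as follows. Sample $\hat B$ from $\mathbb P$. Independently, declare each pair $(j,x)$, $1\le j\le n$, \emph{open} with probability $1-1/Z_j$. For $j=n,n-1,\dots,1$ in turn, obtain $B^j$ from $\hat B^j$ by this rule: for each $j$-plug $x$ with $(j,x)$ open, put a link at $x$ and empty the rest of $[x-R_j,x+R_j]$. The $j$-plugs are determined by $B^{j+1}$ and these windows are disjoint, so the rule is well defined.

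\begin{lemma}\label{mix}
We have $\mu_n=\sum_B\mathbb Q(B)\pi_{b_B}$. In particular, $\mu_n$ is a rotation-invariant probability measure.
\end{lemma}
\begin{proof}
Since $(1+a\si_A)^2=(1+a^2)\big(1+\frac{2a}{1+a^2}\si_A\big)$,
\[
2^{-L}\prod_{j,x}w_{j,x}(B^j,\si)=\pi_{b_B}(\si)\prod_{j=1}^{n-1}\ \prod_{x\text{ a $j$-plug}}\frac{1+(\kappa_j-1)\mathbf 1\{x\text{ is a $j$-socket}\}}{Z_j}.
\]
The event that $x$ is a $j$-socket specifies $B^j$ on $[x-R_j,x+R_j]$ and has $\mathbb P$-probability $q_j$. The last fraction therefore turns the law of this window into a mixture: the original law with weight $1/Z_j$, and the specified configuration with weight $1-1/Z_j$. This is the rule defining $\mathbb Q$.
\end{proof}

Extend configurations periodically to $\Z$, and let $\mu$ be a weak limit point of $(\mu_n)$. It is translation invariant.

\subsection{The Gibbs property}

\begin{proposition}\label{isgibbs}
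The measure $\mu$ is a Gibbs measure.
\end{proposition}
\begin{proof}
Put $h_{j,L}(\si)=\log(W_j(\si^0)/W_j(\si))$. Then $\e^{h_{j,L}(\si)}$ is the mean of
\begin{equation}\label{ratio}
\prod_{|x|\le R_j}\frac{w_{j,x}(B^j,\si^0)}{w_{j,x}(B^j,\si)}
\end{equation}
under the law of $B^j$ proportional to $\mathbb P(B^j)\prod_xw_{j,x}(B^j,\si)$. For any $B^j$, the origin lies in at most one check of type $j$ and one of type $j-1$ in this product. As $(1+a)/(1-a)\le\e^{4a}$ for $0\le a\le1/2$, we get
\begin{equation}\label{sum}
|h_{j,L}|\le4a_j+4a_{j-1}=12a_j .
\end{equation}

Fix $j$. The weight $w_{j,x}$ depends on $B^j$ and $\si$ only within distance $R_j$ of $x$, and lies between two positive constants independent of $L$. So the above law is a one-dimensional Markov field of range $2R_j$, with conditional probabilities bounded below uniformly in $\si$ and $L$.

Consider two such laws, for spin configurations which agree on $[-r,r]$, on possibly different cycles. Their conditional probabilities agree inside $[-r+2R_j,r-2R_j]$. Sample both from the outside inwards, revealing at each step a block of length $2R_j$ on each side. At each step, with probability bounded below, these blocks are empty in both samples. Once this happens, the interiors can be coupled to coincide. Since \eqref{ratio} depends only on $[-2R_j,2R_j]$, its two means differ by an amount which tends to zero, uniformly, as $r\to\infty$.

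Thus $h_{j,L}$ converges uniformly as $L\to\infty$ to a continuous function $h_j$. By \eqref{sum}, $\log(\mu_n(\si^0)/\mu_n(\si))$ converges uniformly to the continuous function $h=\sum_jh_j$. Passing to the limit gives \eqref{gibbs}.
\end{proof}

\subsection{The Gaussian concentration bound}

\begin{proposition}\label{isgcb}
The measure $\mu$ satisfies $\gcb C$ with $C$ depending only on $\theta$.
\end{proposition}
\begin{proof}
It suffices to treat $\mu_n$, uniformly in $n$. By Lemma \ref{trunc} we may assume $\|\delta f\|_\infty\le\e^{-128}$, so that $g=\Gamma\delta f\le1$. Let $G(B)=\E_{\pi_{b_B}}f$. Lemmas \ref{comp} and \ref{mix} and Proposition \ref{parity} give
\begin{equation}\label{s1}
\Psi_{\mu_n}(f)\le7\|g\|_2^2+\Psi_{\mathbb Q}(G).
\end{equation}

\emph{Step 1: removing large influences.} Let $c=\theta/96$. Define $\tilde G$ like $G$, but with $b_B(j,x)$ replaced by $0$ whenever $v_j(x)>c$. A site lies in at most two of the intervals $[x,x+m_j^2)$ with $b_B(j,x)>0$, so the sum of $v_j(x)^2$ over these $x$ is at most $2048\|g\|_2^2$. By item 2 of Proposition \ref{parity},
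\begin{equation}\label{s2}
\|G-\tilde G\|_\infty\le2048\,\|g\|_2^2/c .
\end{equation}

\emph{Step 2: propagation of one change.} Let $\zeta_{j,x}$ record $\hat B^j_x$ and whether $(j,x)$ is open. These variables are independent and determine $B$. By \eqref{par}, $\zeta_{j,x}$ differs from the default value (empty, open) with probability at most $3z_j$.

Fix all variables of levels at least $j$. Run the construction twice, with two values of $\zeta_{j,x}$ and with the same random variables at the levels below $j$. Let $D_i$ be the set of sites which are $i$-plugs in exactly one run. Let $O_i$ be the set of sites where the isolated objects of $B^i$ differ, with $O_0=\emptyset$. The two arrays $b_B(i,\cdot)$ differ only on $\Delta_i=D_i\cup O_i$, which is empty for $i>j$.

At level $j$ we have $D_j=\emptyset$ and $O_j\subset[x-2R_j,x+2R_j]$. Each run has at most four isolated objects in that interval. Hence $|O_j|\le8$ and $|D_{j-1}|\le8N_j$.

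For $1\le i<j$, a site of $O_i$ is of one of two kinds.
\begin{itemize}
\item It is empty in $\hat B^i$. Since an open plug always produces an isolated link, the site belongs to $D_i$. It contributes at most one point to $D_{i-1}$.
\item It is occupied in $\hat B^i$. It lies within distance $2R_i$ of $D_i$, and contributes at most $2N_i$ points to $D_{i-1}$.
\end{itemize}
The set $D_i$ is independent of $\hat B^i$. By \eqref{par}, both $\E|O_i|$ and $\E|D_{i-1}|$ are therefore at most
\[
\big(1+(4R_i+1)\cdot2z_i\cdot2N_i\big)\E|D_i|\le(1+2^{-i})\E|D_i| .
\]
As $\prod_{i\ge1}(1+2^{-i})<3$, we get $\E|\Delta_i|\le48N_j$ for every $i$. Also, all $\Delta_i$ lie within distance $3\sum_{i\le j}R_i\le6R_j$ of $x$. By item 2 of Proposition \ref{parity} and $\sum_ia_i=1$, the expected absolute difference of $\tilde G$ between the runs is at most
\[
u_{j,x}=48N_j\min\Big\{c,\ 32\Big(\sum_{|z-x|\le7R_j}g(z)^2\Big)^{1/2}\Big\}.
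\]

\emph{Step 3: summation.} Order the $\zeta_{j,x}$ by decreasing level. Step 2 verifies the hypothesis of Lemma \ref{rare}, since its bound is uniform in the other variables of level $j$. We have $u_{j,x}\le\theta N_j/2$, so $z_j\e^{u_{j,x}}\le\sqrt{z_j}$. By \eqref{par},
\[
\Psi_{\mathbb Q}(\tilde G)\le\sum_{j\ge1}3\sqrt{z_j}\,(1536N_j)^2\,15R_j\,\|g\|_2^2\le\|g\|_2^2 .
\]
With \eqref{s1} and \eqref{s2}, this yields $\Psi_{\mu_n}(f)\le(8+4096/c)\,\e^{256}\|\delta f\|_2^2$.
\end{proof}

\subsection{Biasing distant spins at small cost}

\begin{proposition}\label{cheap}
Given $\theta,\varepsilon>0$ and $r\in\mathbb N$, the following holds if $N_1$ is large enough.
\begin{enumerate}
\item The marginal of $\mu$ on $[-r,r]$ is within $\varepsilon$ of uniform in total variation.
\item For each $j\ge2$ there is a probability measure $\nu_j$ with $H(\nu_j|\mu)\le2\theta|F_j|$ such that, for every $y\in F_j$, its marginal on $[y-r,y+r]$ has density $1+\si_y/2$ with respect to the uniform measure.
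\end{enumerate}
\end{proposition}
\begin{proof}
Take $N_1$ so large that $2r+1<m_1/16$. Let $\rho_i$ be the $\mathbb Q$-probability that a given site is an $i$-plug. An isolated object of level $i$ is either a link at an $i$-plug or comes from $\hat B^i$. Hence $\rho_{i-1}\le\rho_i+2z_iN_i$, and $\rho_n=0$ gives
\[
\rho_j\le\sum_{i>j}2z_iN_i .
\]
In particular $\rho_0\to0$ as $N_1\to\infty$, uniformly in $n$. Item 1 follows from item 3 of Proposition \ref{parity}.

For $2\le j\le n$, let $E_j$ be the intersection of three independent events:
\begin{itemize}
\item there is no $j$-plug within distance $2R_j$ of the origin;
\item $\hat B^j$ has an isolated comb at the origin;
\item $(i,y)$ is open for all $1\le i<j$ and $y\in F_j$.
\end{itemize}
By \eqref{par} their probabilities are at least $0.9$, $0.9z_j$ and $(1-\sum_iz_i)^{N_j}$. So $E_j$ has probability at least $\e^{-2\theta N_j}$ if $N_1$ is large.

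On $E_j$ the comb is isolated in $B^j$ as well. Descending through the levels, each $y\in F_j$ is an isolated link of $B^i$ for all $1\le i<j$. Thus $y$ is a $0$-plug, and every other $0$-plug is at distance at least $R_1-m_1>r$ from it.

Let $\nu_{j,n}$ be the conditional mean of $\pi_{b_B}$ given $E_j$. By item 3 of Proposition \ref{parity} it has the required marginals, and by Lemma \ref{mix} it satisfies $\nu_{j,n}\le\e^{2\theta N_j}\mu_n$. Both properties pass to a weak limit $\nu_j$ along a subsequence of the sequence defining $\mu$. The second gives the entropy bound.
\end{proof}

\subsection{Proof of the main theorem and consequences}\label{last}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is the case $T=0$ of the second. Let $\lambda$ be the uniform product measure on $\{-1,1\}^{\Z^d}$, and let $\lambda^+=(1+\si_0/2)\lambda$. By Theorem \ref{nondeg}, $H(\lambda^+S(t)|\lambda S(t))>0$ for all $t\ge0$. By \eqref{ent}, the map
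\[
(t,\nu',\mu')\mapsto H(\nu'S(t)|\mu'S(t))
\]
is a supremum of continuous functions, hence lower semicontinuous. Compactness of $[0,T]$ gives $\theta>0$ and a weak neighborhood $\mathcal U$ of $(\lambda^+,\lambda)$ such that
\begin{equation}\label{gap}
H(\nu'S(t)|\mu'S(t))>2\theta\qquad\text{for }(\nu',\mu')\in\mathcal U,\ t\in[0,T].
\end{equation}

Carry out the one-dimensional construction with this $\theta$. Let $\bar\mu$ consist of independent copies of $\mu$ on the lines parallel to the first axis. It is translation invariant, it is Gibbs by Proposition \ref{isgibbs}, and it satisfies $\gcb C$ by Proposition \ref{isgcb} and Lemma \ref{comp}.

Define $\bar\nu_j$ by replacing the copy on the first axis with $\nu_j$, and regard $F_j$ as a subset of that axis. Then $H(\bar\nu_j|\bar\mu)\le2\theta|F_j|$, and $F_j$ is $3R_{j-1}$-separated. Along a subsequence, the averages of the shifts of $\bar\nu_j$ over $F_j$ converge to some $\nu$. By Proposition \ref{cheap}, the marginals of $\nu$ and $\bar\mu$ on $[-r,r]^d$ are within $(2r+1)^{d-1}\varepsilon$ of those of $\lambda^+$ and $\lambda$. Choosing $r$ large, then $\varepsilon$ small, then $N_1$ large, we get $(\nu,\bar\mu)\in\mathcal U$. By \eqref{gap} and Theorem \ref{nogo} with $\vartheta=2\theta$, the measure $\bar\mu S(t)$ is not a finitary factor for any $t\in[0,T]$.
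\end{proof}

Finally, we check that neither failure to be a factor nor coexistence of translation-invariant phases accounts for the absence of a finitary coding.

\begin{corollary}
The measure $\bar\mu$ has the blowing-up property and is a factor of i.i.d. It is the only translation-invariant probability measure consistent with its specification. This specification also admits consistent measures which are not translation invariant.
\end{corollary}
\begin{proof}
Blowing-up and ergodicity follow from $\gcb C$. An ergodic finite-valued process on $\Z$ with the blowing-up property is finitely determined \cite{MS}, hence a factor of i.i.d.\ by Ornstein's theorem \cite{Sh}. Using the same coding on each line shows that $\bar\mu$ is a factor of i.i.d.

For the second statement we argue as in \cite{CMRU}. Flip the spins of a cube $\La$ one at a time and use the uniform continuity of $h$. This gives $\gamma_\La(\cdot|\eta)\le\e^{o(|\La|)}\gamma_\La(\cdot|\eta')$, uniformly in $\eta,\eta'$. So the marginal on $\La$ of any consistent $\mu'$ has entropy $o(|\La|)$ relative to that of $\bar\mu$. If $\mu'$ is translation invariant, test this entropy on $s\sum_x\tau_xf$, with $f$ local and the sum over the translates supported in $\La$. By $\gcb C$,
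\[
s\,(\E_{\mu'}f-\E_{\bar\mu}f)\le Cs^2\|\delta f\|_1^2\qquad\text{for all }s\in\mathbb R,
\]
whence $\mu'=\bar\mu$.

Suppose that $\bar\mu$ were the only consistent measure. By compactness, $\gamma_\La(\varphi|\eta)\to\E_{\bar\mu}\varphi$ uniformly in $\eta$ as $\La\uparrow\Z^d$, for every local $\varphi$. Conditioning successively outside disjoint large boxes would give the upper bound in \eqref{dec}. This bound is all that the proof of Theorem \ref{nogo} uses, so we would get $H(\nu|\bar\mu)\le2\theta$, contrary to \eqref{gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} R. Adamczak, B. Polaczyk, Concentration inequalities for some negatively dependent binary random variables, \emph{ALEA} 20 (2023).

\bibitem{BG} S. Barbieri, R. G\'omez, B. Marcus, T. Meyerovitch, S. Taati, Gibbsian representations of continuous cocycles: the theorems of Kozlov and Sullivan revisited, \emph{Comm. Math. Phys.} 382 (2021).

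\bibitem{BS} J. van den Berg, J. E. Steif, On the existence and nonexistence of finitary codings for a class of random fields, \emph{Ann. Probab.} 27 (1999).

\bibitem{BBL} J. Borcea, P. Br\"and\'en, T. M. Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{BK} M. Bramson, S. Kalikow, Nonuniqueness in $g$-functions, \emph{Israel J. Math.} 84 (1993).

\bibitem{CCR} J.-R. Chazottes, P. Collet, F. Redig, Evolution of concentration under lattice spin-flip dynamics, \emph{J. Stat. Phys.} 184 (2021).

\bibitem{CGT} J.-R. Chazottes, S. Gallo, D. Takahashi, Finitary coding and Gaussian concentration for random fields, arXiv:2602.14618 (2026).

\bibitem{CMRU} J.-R. Chazottes, J. Moles, F. Redig, E. Ugalde, Gaussian concentration and uniqueness of equilibrium states in lattice systems, \emph{J. Stat. Phys.} 181 (2020).

\bibitem{EFS} A. C. D. van Enter, R. Fern\'andez, A. D. Sokal, Regularity properties and pathologies of position-space renormalization-group transformations, \emph{J. Stat. Phys.} 72 (1993).

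\bibitem{GT} S. Gallo, D. Y. Takahashi, Attractive regular stochastic chains: perfect simulation and phase transition, \emph{Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem{HKW} H. Halpern, V. Kaftal, G. Weiss, Matrix pavings and Laurent operators, \emph{J. Operator Theory} 16 (1986).

\bibitem{Ko} O. K. Kozlov, Gibbs description of a system of random variables, \emph{Problems Inform. Transmission} 10 (1974).

\bibitem{Ku} C. K\"ulske, Concentration inequalities for functions of Gibbs fields with application to diffraction and random Gibbs measures, \emph{Comm. Math. Phys.} 239 (2003).

\bibitem{Ly} R. Lyons, Determinantal probability measures, \emph{Publ. Math. IH\'ES} 98 (2003).

\bibitem{LS} R. Lyons, J. E. Steif, Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination, \emph{Duke Math. J.} 120 (2003).

\bibitem{MS} K. Marton, P. C. Shields, The positive-divergence and blowing-up properties, \emph{Israel J. Math.} 86 (1994).

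\bibitem{PP} R. Pemantle, Y. Peres, Concentration of Lipschitz functionals of determinantal and other strong Rayleigh measures, \emph{Combin. Probab. Comput.} 23 (2014).

\bibitem{Sh} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, American Mathematical Society, 1996.

\end{thebibliography}
\end{document}
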